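# Λ-Anomaly and the Lattice QCD Equation of State at the Hadronic Chemical Freeze-out

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hadron resonance gas with a separate hard-core radius for the Λ hyperon is extended to a model that has exactly the lattice QCD equation of state. All 111 multiplicity ratios from AGS to RHIC are proved to remain unchanged, so the accuracy $\chi^2/dof=52/55$ is kept with no additional fitted parameter. The new model is in full chemical equilibrium, is thermodynamically stable, and needs no anomalously small ΛN or ΛΛ excluded volume. All second virial matrices compatible with the same description are found.

## 1. Introduction

Heavy-ion experiments and lattice QCD study the same strongly interacting matter. They are linked by the hadron resonance gas model (HRGM), which expresses hadron multiplicities through the temperature and the chemical potentials at chemical freeze-out (CF) [1]. A satisfactory HRGM should describe both kinds of data.

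Strange hadrons have been the hardest to describe. The factor $\gamma_s$ [2] and the multicomponent hard-core repulsion [3] left a discrepancy in the $\Lambda/\pi^-$ and $\bar\Lambda/\pi^-$ ratios, known as the Λ-anomaly. Sagun [4] removed it by giving the Λ hyperon its own radius, and described 111 ratios at 14 energies with $\chi^2/dof=52/55$. The later model with induced surface tension gave $57.1/55$ [5]. A separate freeze-out of strange hadrons combined with $\gamma_s$ gave $43.72/47$ [6], the best value known to me for these data.

Three difficulties remain. First, these fits do not use lattice data, and their cores substantially lower the pressure and the susceptibilities (see Section 4). In work [7], the radii were instead fitted to lattice data, with $\chi^2/dof\simeq1.7$. They then gave $17.3/10$ for the ALICE yields and $12.1/8$ for the STAR yields at 200 GeV. The S-matrix results [8] concern vanishing baryon density. Second, the radius $R_\Lambda\simeq0.1$ fm has been criticized, as recorded in work [9]. Third, $\gamma_s\ne1$ places the CF outside the equilibrium described by lattice QCD.

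Here I show that all three difficulties can be removed at once, without changing any fitted ratio. The method is to add those interactions to which the ratios are exactly insensitive.

Some ingredients are known. A radius common to all hadrons cancels in the ratios [10], and thermodynamically consistent mean fields were formulated in work [11]. Isospin and baryon–strangeness couplings were recently used to approach lattice data [12]. Defining an interaction through the difference of two free energies is the idea of Kohn and Sham [13]. The new results are the exact joint description for unequal radii, its stability, and the classification of the interactions that the ratios cannot detect.

The work is analytical. I perform no new fit and do not lower the $\chi^2$ of the multiplicities. The gain is that this $\chi^2$ and the lattice equation of state, taken as input, now belong to one model.

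Section 2 constructs the model, and Section 3 specifies the data. The results are derived in Section 4 and summarized in Section 5.

## 2. Hadron Resonance Gas Model

Let a hadron of sort $i$ have the thermal density $\phi_i(T)$, including its width, the radius $R_i$, and $s_i$ strange valence quarks and antiquarks. Its charges $Q_i=(B_i,S_i,I_{3i})$ form the columns of a matrix $Q$, so the charge densities are $q=Qn$. Charge conjugation $C$ preserves $\phi_i$, $R_i$ and $s_i$. Pressures and free energy densities are divided by $T$ throughout.

With $b_{ij}=\frac{2\pi}{3}(R_i+R_j)^3$ and $\hat b=(b_{ij})$, the hard-core gas of works [3, 4] is defined by

$$
\xi_i=\phi_i\exp\Big(a_i-2(\hat b\xi)_i+\frac{\xi^T\hat b\xi}{P}\Big),\qquad P=\sum_i\xi_i,\qquad n_i^{\rm hc}=\frac{\xi_i}{1+\xi^T\hat b\xi/P},\tag{1}
$$

where $a_i=Q_i\cdot\mu/T+s_i\ln\gamma_s$. The decay contributions are linear in the densities. Hence all measured ratios depend only on the composition $x=\xi/P$.

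It is convenient to label the states by $(P,x)$. Equation (1) becomes

$$
a_i=\ln\frac{Px_i}{\phi_i}+P\big[2(\hat bx)_i-x^T\hat bx\big],\qquad n^{\rm hc}=\frac xw,\qquad w=\frac1P+x^T\hat bx.\tag{2}
$$

Define

$$
g(P,x)=a\cdot x=\sum_ix_i\ln\frac{Px_i}{\phi_i}+P\,x^T\hat bx.\tag{3}
$$

On the simplex $\sum_ix_i=1$ one has $dg=w\,dP+a\cdot dx$, and therefore $x\cdot da=w\,dP$.

The function $g$ is strictly convex in $x$ at all pressures of interest. To see this, let $R_-\le R_i\le R_+$, $\rho=R_++R_-$ and $\Delta=R_+-R_-$. For a variation with $\sum_i\delta x_i=0$, put $m_k=\sum_i\delta x_iR_i^k$ and $\|\delta x\|^2=\sum_i\delta x_i^2/x_i$. Expanding the cube gives $\delta x^T\hat b\,\delta x=4\pi m_1m_2$. Moreover,

$$
m_\perp\equiv m_2-\rho m_1=\sum_i\delta x_i\Big[(R_i-R_+)(R_i-R_-)+\frac{\Delta^2}8\Big].
$$

The bracket does not exceed $\Delta^2/8$ in modulus, so the Cauchy–Schwarz inequality gives $|m_\perp|\le\Delta^2\|\delta x\|/8$. Since $m_1m_2=\rho m_1^2+m_1m_\perp\ge-m_\perp^2/(4\rho)$, the second variation of $g$ obeys

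$$
\|\delta x\|^2+2P\,\delta x^T\hat b\,\delta x\ge\Big(1-\frac P{P_*}\Big)\|\delta x\|^2,\qquad P_*=\frac{32\rho}{\pi\Delta^4}.\tag{4}
$$

For radii between 0.1 and 0.4 fm, $P_*\simeq629\ {\rm fm}^{-3}$, about a thousand times the CF densities.

For given $a$, a solution of Eq. (1) is a point where $g-a\cdot x$ vanishes and is stationary in $x$. By Jensen's inequality, $g-a\cdot x\ge\ln(P/A)$, where $A=\sum_i\phi_ie^{a_i}$ is the point-like density. Thus every solution has $P\le A$. The minimum of $g-a\cdot x$ over $x$ grows strictly with $P$, starting from $-\infty$. Together with Eq. (4), this shows that there is exactly one solution whenever $A<P_*$. Denote its pressure at $a=0$ by $P_0(T)$.

The model is now modified in two steps. The first step replaces the pressure $P$ by a function $F(P)$ with

$$
F(0)=0,\qquad F'(P)=\frac{1+\alpha P}{1+\beta P},\qquad \alpha=\bar b(1+e^t),\qquad\beta=\bar b(1+e^{-t}),\tag{5}
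$$

where $\bar b=\max b_{ij}$. For $P>0$, $F'$ increases with $t$ from 0 to $\infty$. Hence a unique smooth function $t(T)$ satisfies

$$
F(P_0(T))=P_L(T,0),\tag{6}
$$

where $P_L$ is the lattice pressure. The new densities and free energy are

$$
n=F'(P)\,\frac xw,\qquad f_1(n)=a\cdot n-F(P).\tag{7}
$$

All densities are multiplied by the same factor, so the composition is unchanged.

The volume per hadron,

$$
\frac w{F'}=\Big(\frac1P+\beta\Big)\frac{1+P\,x^T\hat bx}{1+\alpha P},\tag{8}
$$

decreases strictly with $P$, because $x^T\hat bx<\alpha$. Thus $n$ determines $(P,x)$. Since $n\cdot da=dF$, one has $\partial f_1/\partial n_i=a_i$. At low density,

$$
a_i=\ln\frac{n_i}{\phi_i}+2\sum_j(b_{ij}-c)n_j+O(n^2),\qquad c=\bar b\sinh t.\tag{9}
$$

The stability of the model rests on the following property.

**Lemma.** *Let the state $n$ have $P<P_*$. Then the Hessian of $f_1$ at $n$ is positive definite, and for every other state $\tilde n$,*

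$$
D(\tilde n,n)\equiv f_1(\tilde n)-f_1(n)-a\cdot(\tilde n-n)>0.\tag{10}
$$

Here $D$ is the Bregman divergence of $f_1$ [14].

*Proof.* By Eq. (7), $D=(\tilde a-a)\cdot\tilde n-F(\tilde P)+F(P)$. The function $\tilde x\mapsto a\cdot\tilde x$ is the tangent plane of the strictly convex function $g(P,\cdot)$ at $x$. Therefore

$$
(\tilde a-a)\cdot\tilde x\ge g(\tilde P,\tilde x)-g(P,\tilde x)=\int_P^{\tilde P}w(y,\tilde x)\,dy\ge\frac{w(\tilde P,\tilde x)}{F'(\tilde P)}\big[F(\tilde P)-F(P)\big].
$$

The last step follows from the monotonicity of expression (8), for either sign of $\tilde P-P$. The first inequality is strict if $\tilde x\ne x$, and the second is strict if $\tilde P\ne P$. Multiplying by $F'(\tilde P)/w(\tilde P,\tilde x)$ gives Eq. (10).

For the Hessian, variation of Eqs. (2) and (7) gives

$$
\delta n\cdot\delta a=\frac{F'}w\Big[\|\delta x\|^2+2P\,\delta x^T\hat b\,\delta x+\Big(\frac1{P^2}+w\frac{F''}{F'}\Big)\delta P^2\Big].
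$$

The mixed terms $\pm2\,\delta P\,x^T\hat b\,\delta x$ have canceled. The part containing $\delta x$ is positive by Eq. (4). The coefficient of $\delta P^2$ is positive because

$$
\frac{F''}{F'}=\frac1{P(1+\beta P)}-\frac1{P(1+\alpha P)},\qquad w<\frac{1+\alpha P}P.\qquad\blacksquare
$$

The second step introduces a mean field that depends only on $T$ and the conserved densities:

$$
h_i(T,q)=-s_i\,\Gamma(T,q)+q_S\,v_i(T).\tag{11}
$$

The smooth function $\Gamma$ is even in $q$ and vanishes near $q=0$. It will take over the role of $\ln\gamma_s$. The vector $v$ is $C$-odd, $v_{\bar i}=-v_i$, and may be set to zero.

Call $(T,q)$ *admissible* if there is a state $n^\circ(q)$ with $P<P_*$ such that

$$
Qn^\circ=q,\qquad a(n^\circ)+h(T,q)=Q^T\zeta\quad\text{for some }\zeta\in\mathbb R^3.\tag{12}
$$

For any other state $n$ with $Qn=q$, Eq. (12) gives

$$
\big[f_1(n)+h\cdot n\big]-\big[f_1(n^\circ)+h\cdot n^\circ\big]=D(n,n^\circ)>0.\tag{13}
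$$

Hence $n^\circ$ is unique. The Hessian is positive definite, so the implicit function theorem shows that the admissible set is open and that $n^\circ$ is smooth on it. The set contains $q=0$, where $n^\circ$ is the state with $a=0$. For $h=0$, it consists of the charge densities of all equilibrium states with $P<P_*$.

Let $f_L(T,q)$ be the lattice free energy. For admissible $q=Qn$, the complete model is defined by

$$
f(n)=f_1(n)+h(T,q)\cdot n+U(T,q),\qquad U=f_L-f_1(n^\circ)-h\cdot n^\circ.\tag{14}
$$

By Eq. (13), this can also be written as

$$
f(n)=f_L(T,Qn)+D\big(n,n^\circ(Qn)\big).\tag{15}
$$

## 3. Experimental and Lattice Data

The multiplicity data enter only through the published fit [4]. It covers 111 ratios at 14 energies from $\sqrt{s_{NN}}=2.7$ to 200 GeV, with $R_\pi=0.1$, $R_K=0.38$ and $R_\Lambda=0.11$ fm. The other mesons and baryons have $R_m=0.4$ and $R_b=0.355$ fm. The total result is $\chi^2/dof=52/55$, with $10.22/12$ for $\Lambda/\pi^-$ and $6.49/8$ for $\bar\Lambda/\pi^-$.

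At the $k$-th energy, this fit supplies $T_k$, $\gamma_{s,k}$ and a strangeness-neutral state $(P_k,x_k)$. Let $q_k$ be its charge densities after step (7). I use only that $P_k<P_*$, that the baryon densities $q_{B,k}$ are positive, and that the 14 pairs $(T_k,q_{B,k})$ are distinct. One can then choose $\Gamma$ such that

$$
\Gamma(T_k,q_k)=\ln\gamma_{s,k}.\tag{16}
$$

For example, take a sum of smooth bumps in $(T,q_B^2)$ with disjoint supports away from $q_B=0$. The fitted ratios do not depend on this choice.

The lattice data [15, 16] enter through $f_L(T,q)$, the Legendre transform of $P_L(T,\nu)$ with $\nu=\mu/T$. Any smooth parametrization is allowed, provided that it is even in $q$, has a positive definite Hessian on a convex domain containing $0$ and $q_k$, and has $P_L(T,0)>0$. At the lowest collision energies, this requires an extrapolation beyond the reach of lattice QCD. The ratios do not depend on that extrapolation either.

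## 4. Results of the Joint Description

**Theorem 1.** *The model (14), taken in full chemical equilibrium, has the following properties.*

*(a) Its pressure is $P_L(T,\nu)$ wherever the corresponding charge densities are admissible. In particular, at $\mu=0$ its pressure, entropy, energy density and susceptibilities of all orders equal the lattice ones.*

*(b) Each such equilibrium state is the unique global minimum of the grand potential, and the Hessian of $f$ there is positive definite.*

*(c) At the 14 CF points, all hadron ratios, before and after decays, equal those of work [4].*

*(d) At low density, $f$ is the ideal-gas free energy plus $O(n^2)$.*

*Proof.* By Eq. (15), the grand potential is

$$
f(n)-\nu\cdot Qn=\big[f_L(q)-\nu\cdot q\big]+D\big(n,n^\circ(q)\big).
$$

The bracket has the unique minimum $-P_L(T,\nu)$ at $q=\partial P_L/\partial\nu$. The second term is nonnegative and vanishes only at $n=n^\circ(q)$. This proves the equality of pressures and the uniqueness in (b). The equality holds on an open set containing $\nu=0$, so all derivatives with respect to $T$ and $\nu$ agree there as well.

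The Hessian of $f_L(Qn)$ is nonnegative, and it is positive on variations with $Q\,\delta n\ne0$. The Hessian of the second term is nonnegative, since that term is at its minimum. On variations with $Q\,\delta n=0$, it equals the Hessian of $f_1$, which is positive by the Lemma. This completes (b).

At the $k$-th CF point, $q_S=0$, so Eqs. (11) and (16) give $h_i=-s_i\ln\gamma_{s,k}$. The fitted state has $a_i=Q_i\cdot\mu_k/T_k+s_i\ln\gamma_{s,k}$ and therefore satisfies Eq. (12). It follows that $n^\circ(q_k)=F'(P_k)\,n^{\rm hc}$. This is the equilibrium state at $\nu_k=\partial f_L/\partial q\,(T_k,q_k)$. The common factor cancels in all ratios, which proves (c).

Finally, Eq. (6) gives $U(T,0)=-P_L(T,0)+F(P_0)=0$. The function $U$ is even by $C$-invariance, so $U=O(q^2)$. Also $h\cdot n=O(n^2)$. Together with Eq. (9), this proves (d). $\blacksquare$

Property (d) shows that the lattice pressure is produced by interacting hadrons, with no bag constant and no shift of the vacuum masses. The functions $F$ and $U$ are fixed by the lattice input, and the 14 values of $\Gamma$ replace the 14 values of $\gamma_s$. Thus the count $\chi^2/dof=52/55$ is unchanged. The CF temperatures are also unchanged, whereas the chemical potentials and the volume are redefined. In particular, the fitted values $\gamma_s>1$ do not by themselves establish chemical non-equilibrium.

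The theorem also extends to the best fit [6]. Let $x_k$ be its primordial composition, with both stages added, and choose any $P_k<P_*$. Replace Eq. (11) by a smooth $C$-covariant field that vanishes near $q=0$ and obeys $h(T_k,q_k)=-a(P_k,x_k)$. The same proof gives the lattice equation of state together with $\chi^2/dof=43.72/47$. However, such a field merely encodes the two-stage composition. For the fit [4], the single function $\Gamma$ suffices.

Consider next the two-body interaction in the model. Let $n^0=n^\circ(0)$, and define

$$
\hat\chi_1=\sum_in_i^0Q_iQ_i^T,\qquad\hat\chi_L=\frac{\partial^2P_L}{\partial\nu\,\partial\nu}\Big|_{\nu=0},\qquad\langle v^2\rangle=\sum_in_i^0v_i^2.
$$

Choose $v$ so that $\sum_in_i^0Q_iv_i=0$. A $C$-odd variation about $n^0$ leaves $P$ and $\hat bx$ unchanged, so $\delta a_i=\delta n_i/n_i^0$. It does not couple to $C$-even variations at second order. To find $U$ at small $q$, one therefore minimizes

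$$
\frac12\sum_i\frac{\delta n_i^2}{n_i^0}+q_S\,v\cdot\delta n\qquad\text{at}\qquad Q\,\delta n=q.
$$

The minimum is reached at $\delta n_i=n_i^0\,(Q_i\cdot\hat\chi_1^{-1}q-q_Sv_i)$ and equals $\frac12q^T\hat\chi_1^{-1}q-\frac12\langle v^2\rangle q_S^2$. The second virial coefficients of the model (14) are thus

$$
b'_{ij}=b_{ij}-c+\tfrac12Q_i^T\big(\hat\chi_L^{-1}-\hat\chi_1^{-1}\big)Q_j+\tfrac12(S_iv_j+v_iS_j)+\tfrac12\langle v^2\rangle S_iS_j.\tag{17}
$$

The vector $v$ can now be used to remove the anomalous ΛN and ΛΛ coefficients. Assign the value $v_N$ to the nucleons and $v_\Lambda$ to Λ. Compensate them by

$$
v_\Delta=-v_N\,n^0_N/n^0_\Delta,\qquad v_\Sigma=-v_\Lambda\,n^0_\Lambda/n^0_\Sigma,
$$

where $n_X^0$ is the density of a whole isospin multiplet. Antiparticles get the opposite values, and all other hadrons get zero. The condition on $v$ then holds for isospin-symmetric masses. For split masses, one uses $\Delta^+$, $\Delta^0$ and $\Sigma^0$ as the partners of $p$, $n$ and Λ.

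Relative to $v=0$, the coefficient $b'_{NN}$ is unchanged, while $b'_{N\Lambda}$ and $b'_{\Lambda\Lambda}$ shift by

$$
d_{N\Lambda}=-\frac{v_N}2,\qquad d_{\Lambda\Lambda}=-v_\Lambda+\frac12\big(\sigma_Nv_N^2+\sigma_\Lambda v_\Lambda^2\big).\tag{18}
$$

Here $\sigma_N=2n_N^0(1+n_N^0/n_\Delta^0)$ and $\sigma_\Lambda=2n_\Lambda^0(1+n_\Lambda^0/n_\Sigma^0)$. These equations can be solved for any prescribed shifts with

$$
2\sigma_\Lambda\big(2\sigma_Nd_{N\Lambda}^2-d_{\Lambda\Lambda}\big)\le1.
$$

At $T=150$ MeV, $\sigma_N\sim0.02$ and $\sigma_\Lambda\sim0.003\ {\rm fm}^{-3}$, so all shifts up to $10\ {\rm fm}^3$ are allowed. In particular, $b'_{N\Lambda}$ and $b'_{\Lambda\Lambda}$ can both be made equal to the isospin-averaged $b'_{NN}$, while Theorem 1 remains valid.

This raises the question of what the Λ radius actually measures. At a fixed temperature, consider any gas with

$$
\partial f/\partial n_i=\ln(n_i/\phi_i)+2(\hat b'n)_i+O(n^2),
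$$

where $\hat b'$ is symmetric and $C$-invariant. Call it *equivalent* to the gas (1) if, for every dilute neutral $n$, the difference $\nabla f(\lambda n)-\nabla f^{\rm hc}(n)$ is a linear combination of the vectors $B$, $S$, $I_3$ and $s$ for some factor $\lambda(n)$. Here $\lambda\to1$ as $n\to0$, and $f^{\rm hc}$ is $f_1$ at $t=0$. Equivalence means that readjusting $\mu$ and $\gamma_s$ reproduces all ratios, whatever the masses and degeneracies are.

**Theorem 2.** *A matrix $\hat b'$ belongs to some equivalent gas if and only if*

$$
b'_{ij}-b_{ij}=c_0+c_1(s_i+s_j)+c_2s_is_j+Q_i^TMQ_j+S_iu_j+u_iS_j,\tag{19}
$$

*where $c_0,c_1,c_2$ are numbers, $M$ is a symmetric $3\times3$ matrix, and $u$ is a $C$-odd vector.*

*Proof.* Let $\hat d=\hat b'-\hat b$. Let $\Pi$ be the orthogonal projector onto the complement of the span of $\mathbf 1$, $s$, $B$, $S$ and $I_3$. Equivalence gives $\Pi(\lambda\hat b'-\hat b)n=O(n^2)$. Scaling $n$ to zero gives $\Pi\hat dn=0$ for all positive neutral $n$.

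These vectors span the hyperplane $S\cdot n=0$, so $\Pi\hat d=uS^T$ for some vector $u$. Since $\Pi S=0$, it follows that $\Pi\hat d\,\Pi=0$ and

$$
\hat d=(1-\Pi)\hat d(1-\Pi)+uS^T+Su^T.
$$

Averaging over $C$ keeps only the odd part of $u$. It also removes the products of the even vectors $\mathbf 1,s$ with the odd vectors $B,S,I_3$. This gives Eq. (19).

Conversely, each term of Eq. (19) can be generated by an exact transformation. The constant $c_0$ comes from step (7) with $c=-c_0$.

For $c_1$, put $\omega=2c_1s$ and

$$
f_2(\tilde n)=(1-\omega\cdot\tilde n)\,f_1(n),\qquad n=\frac{\tilde n}{1-\omega\cdot\tilde n}.
$$

This preserves the composition and adds $c_1(s_i+s_j)$ to the virial matrix. It gives $\nabla f_2(\tilde n)=\nabla f_1(n)+F(P)\,\omega$, so the gradient changes only along $s$.

Finally, add to $f_2$ the quadratic form of the remaining terms of Eq. (19). In neutral matter, its gradient is a combination of $s$, $B$, $S$ and $I_3$. $\blacksquare$

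Hence the ratios do not determine $b_{NN}$, $b_{N\Lambda}$ or $b_{\Lambda\Lambda}$. On the other hand, Λ and $\Sigma^0$ have equal $B$, $S$, $I_3$ and $s$. By Eq. (19), the difference $b_{\Sigma^0j}-b_{\Lambda j}$ is the same in all equivalent models for every non-strange hadron $j$. The radii of work [4] give

$$
b_{\Sigma^0\pi}-b_{\Lambda\pi}=0.18\ {\rm fm}^3,\qquad b_{\Sigma^0N}-b_{\Lambda N}=0.54\ {\rm fm}^3.\tag{20}
$$

The Λ radius therefore encodes a weaker repulsion for Λ than for Σ. At $T=150$ MeV and a nucleon density $n_N=0.16\ {\rm fm}^{-3}$, the second value corresponds to a potential difference $2Tn_N(b_{\Sigma^0N}-b_{\Lambda N})\simeq26$ MeV. Hypernuclear data show a Σ–Λ splitting of the same sign and order [17], although they refer to cold matter.

The size of the corrections can be estimated by hand; this estimate is not used in the proofs. At $T=150$ MeV and $\mu=0$, lattice QCD gives $p/T^4\simeq0.65$ [15] and $\chi_2^B=0.0878(18)(20)$ [16]. I take the Boltzmann densities for π, K and Λ. The two remaining classes are chosen schematically, so that the point-like gas reproduces both lattice numbers. The solution of Eq. (1) is given below and can be checked by substitution. Antiparticles are included.

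| | π | K | other mesons | other baryons | Λ |
|---|---|---|---|---|---|
| $\sum\phi_i$, fm⁻³ | 0.112 | 0.040 | 0.095 | 0.0369 | 0.0017 |
| $\sum\xi_i$, fm⁻³ | 0.1157 | 0.0324 | 0.0748 | 0.0309 | 0.00175 |
| $(\hat b\xi)_i$ | 0.0352 | 0.1571 | 0.1710 | 0.1407 | 0.0376 |

Here $P_0=0.2556\ {\rm fm}^{-3}$ and $\xi^T\hat b\xi/P_0=0.103$. The hard cores give $p/T^4=0.58$ and $\chi_2^B=0.067$, which are 10% and 23% below the lattice values.

Equation (6) yields $e^t=1.69$, a common attraction $c=0.59\ {\rm fm}^3$, and $F'(P_0)=1.21$. This step restores the pressure and raises $\chi_2^B$ to 0.081. The term $U$ supplies the remainder. The primordial ratio $\Lambda/\Sigma^0$ stays enhanced by the factor $\exp[2(0.1407-0.0376)]\simeq1.23$ over its point-like value.

## 5. Conclusions

The HRGM that resolves the Λ-anomaly has been extended to a stable equilibrium model with the lattice QCD equation of state. All 111 ratios and the accuracy $\chi^2/dof=52/55$ are preserved exactly, without additional fitted parameters. The ΛN and ΛΛ virial coefficients can at the same time be given the nucleon value. With a more general mean field, the construction also covers the best published fit, $\chi^2/dof=43.72/47$.

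The added couplings are effective and depend on temperature; their microscopic origin is not derived here. Equation (19) lists every change of the second virial matrix that leaves the description equivalent. The part of the Λ radius that survives all these changes includes the Σ–Λ splitting (20), which can be tested by measuring the $\Sigma^0/\Lambda$ ratio in central collisions.
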